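\documentclass[aps,pre,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\br}{{\bm r}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bL}{{\bm L}}
\newcommand{\bS}{{\bm S}}
\newcommand{\bJ}{{\bm J}}
\newcommand{\cA}{{\mathcal A}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Periodic orbits in extended phase space for spherical potentials
with spin-orbit coupling, and an exact trace formula for the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic orbits (POs) of a particle with a classical spin are classified
for a general spherical potential and a radius-dependent spin-orbit coupling.
The bridges between circular POs are obtained in closed form. Two scenarios
that are absent from the harmonic oscillator are found: bridges that return to
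the circular PO they came from, and four-parameter bridges between planar POs.
For the oscillator with any spin and almost every subcritical coupling, the
quantum level density above an explicit threshold is shown to be exactly a sum
over the POs of the extended phase space. Each PO contributes an elementary
function or a single contour integral, and the sum passes analytically through
every bifurcation. The short four-parameter families cancel for half-integer
spin and add coherently for integer spin. This answers a question on
quantum-classical correspondence left open by Arita.
\end{abstract}
\maketitle

\section{Introduction}

The shell structure of spherical nuclei is commonly modeled by the
single-particle Hamiltonian
\begin{equation}
H=\frac{\bp^2}{2M}+V(r)-\kappa(r)\,\bL\cdot\bS,\qquad \bL=\br\times\bp .
\label{H}
\end{equation}
The simplest choice is the harmonic oscillator (HO), $V=M\omega^2r^2/2$, with
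constant $\kappa$. More realistic models use a Woods-Saxon potential and a
coupling $\kappa\propto V'/r$ concentrated at the surface.

Periodic-orbit theory relates the oscillations of the level density to the
classical periodic orbits (POs) \cite{Gut,BT,BB}. Spin can be included by
diagonalizing the Hamiltonian adiabatically \cite{LF}, or by transporting the
spin along the spinless orbits \cite{BK,Kep}. The first method fails where the
spin-orbit field vanishes, and the second neglects the effect of the spin on
the orbit. Both restrictions are avoided in the extended phase space, where the
spin is a dynamical variable \cite{PAMB,PZ}.

For the HO with spin $1/2$, Amann and Brack \cite{AB} derived an exact trace
formula from the quantum spectrum. It contains only the primitive periods
$2\pi/\omega$ and $2\pi/(\omega\mp\kappa\hbar/2)$. Arita \cite{Ari} solved the
classical HO in the extended phase space. He found diametric and circular POs
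with frozen spin, bridges joining the circular POs, and four-parameter families
that bifurcate from the bridges. He also noted three obstacles to matching
these POs with the quantum formula. The powers of $\hbar$ seem inconsistent
with the degeneracies, the bridges do not appear in the formula, and the
four-parameter families would have to cancel by an unknown mechanism. Whether a
trace formula in the extended phase space can overcome these obstacles was left
open.

In this paper I extend the classification of Ref.~\cite{Ari} to the general
Hamiltonian (\ref{H}), and I answer the open question. The bridges are given by
Eq.~(\ref{bridge}) for a general potential, and the single function
$Mr^2\kappa(r)$ decides which circular orbits they join. For the HO the
classification yields further POs, among them families whose period is an odd
multiple of $\pi/\omega$. The main result is Eq.~(\ref{trace}), which expresses
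the HO level density for any spin as a sum over all these POs, with no
remainder.

Several tools are taken from earlier work. The separation of the motion into a
planar orbit and a precession of its plane, with the two rational conditions
for periodicity, is known for binaries with one spinning body \cite{LG}. The
classical spin length $\hbar(s+\frac12)$ is that of Refs.~\cite{PZ,Zai}. Exact
trace formulas for spinless oscillators were given in Ref.~\cite{BJ}, and
uniform approximations for spinless bridges and bifurcating tori in
Refs.~\cite{AriBra,BOYR}. The contour methods used below are those of the
Abel-Plana formula and of Mordell's integrals \cite{Mor}.

Section~\ref{sec:eom} reduces the equations of motion (EOM) to quadratures.
Sections~\ref{sec:frozen} and \ref{sec:prec} treat the POs with frozen and with
precessing spin. The trace formula is derived in Sec.~\ref{sec:trace} and
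discussed in Sec.~\ref{sec:summary}. Its semiclassical limit is evaluated in
the Appendix.

\section{Classical equations of motion and their general solution}
\label{sec:eom}

The classical spin is a vector of fixed length $S$ with Poisson brackets
$\{S_a,S_b\}=\varepsilon_{abc}S_c$. I take $V$ and $\kappa$ smooth, with $V'>0$
for $r>0$. With $\sigma=\bL\cdot\bS$, the EOM are
\begin{equation}
\dot\br=\frac{\bp}{M}-\kappa\bS\times\br,\qquad
\dot\bp=-(V'-\kappa'\sigma)\frac{\br}{r}-\kappa\bS\times\bp,\qquad
\dot\bS=-\kappa\bL\times\bS .
\label{eom}
\end{equation}
They imply that $\bJ=\bL+\bS$ is conserved and that
$\dot\bL=-\kappa\bJ\times\bL$ and $\dot\bS=-\kappa\bJ\times\bS$. The moduli $L$
and $J$ are therefore constant, and so is
\begin{equation}
\sigma=\tfrac12(J^2-L^2-S^2)=\mu L+\tfrac12(\mu^2-S^2),\qquad \mu\equiv J-L .
\label{sigma}
\end{equation}

Let us pass to the frame rotating with angular velocity $-\kappa(r(t))\bJ$. In
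this frame $\bL$ and $\bS$ are at rest, and $-\kappa\bS$ is replaced by
$\kappa\bL$ in the first two equations (\ref{eom}). The motion then lies in the
plane normal to $\bL$. Denoting the polar angle in this plane by $\phi$ and the
rotation angle of the frame by $\psi$, one has
\begin{gather}
M\ddot r=-U'(r),\qquad U(r)=\frac{L^2}{2Mr^2}+V(r)-\kappa(r)\sigma,
\label{radial}\\
\dot\phi=\frac{L}{Mr^2}+\kappa(r)L,\qquad \dot\psi=\kappa(r)J .
\label{angles}
\end{gather}
These equations give every trajectory by quadratures.

\section{Orbits with frozen spin}
\label{sec:frozen}

The spin is frozen when $\bL\times\bS=0$. A family of POs will be called
$K$-parameter if it has $K$ parameters at fixed energy, apart from the origin
of time.

Suppose first that $L>0$. Then $\sigma=\pm LS$, the orbit lies in a fixed
plane, and its polar angle $\theta$ obeys $\dot\theta=L/Mr^2\mp\kappa S$. The
zeros of $U'$ give the circular POs C$_\pm$, with spin parallel and
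antiparallel to $\bL$ and with $K=2$. If $r$ oscillates, the orbit is periodic
exactly when $\theta$ advances by a rational multiple of $2\pi$ per radial
period. These planar POs have $K=3$ when the condition selects isolated values
of $L$.

For $L=0$ the particle moves on a line through the origin, and the line turns
about $\bS$ at the rate $\kappa S$. If the line is parallel to $\bS$, every
bound oscillation is periodic. This is the diametric PO, with $K=2$. Otherwise
a bound orbit is periodic exactly when the line turns by a rational multiple of
$2\pi$ per oscillation.

For the HO, both rationality conditions reduce to
$\kappa S/\omega\in\mathbb{Q}$. When this ratio is irrational, only C$_\pm$ and
the diametric PO remain.

\section{Orbits with spin precession}
\label{sec:prec}

\subsection{Periodicity conditions}

The vectors $\bL$ and $\bS$ are noncollinear exactly when
\begin{equation}
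|J-L|<S<J+L .
\label{triangle}
\end{equation}
The spin then returns to its initial direction only when $\psi$ has grown by a
multiple of $2\pi$, at which moment the rotating frame has also returned. Thus
an orbit has period $T$ if and only if $(r,\dot r)$ has period $T$ and
\begin{equation}
\phi(T)-\phi(0)=2\pi n,\qquad \psi(T)-\psi(0)=2\pi m
\label{winding}
\end{equation}
for some integers $n$ and $m$. I write $k=n-m$ throughout.

There are two cases. If $r$ is constant, the POs of given $L$ and $J$ form a
$K=3$ family. If $r$ performs $\nu\ge1$ oscillations, they form a $K=4$ family,
and Eq.~(\ref{winding}) reads
\begin{equation}
\Delta\phi=2\pi n/\nu,\qquad \Delta\psi=2\pi m/\nu,
\label{resonance}
\end{equation}
where $\Delta\phi$ and $\Delta\psi$ are the advances per radial period $T_r$.
Together with Sec.~\ref{sec:frozen}, these cases exhaust the POs.

By Eqs.~(\ref{sigma})--(\ref{angles}), the radial action
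$I=\frac1{2\pi}\oint M\dot r\,dr$ satisfies
$2\pi\,dI=T_r\,dE-\Delta\phi\,dL+\Delta\psi\,dJ$. The action of a PO can
therefore be taken as
\begin{equation}
\cA=2\pi(\nu I+nL-mJ)=2\pi(\nu I+kL-m\mu),\qquad d\cA/dE=T,
\label{action}
\end{equation}
with $I=0$ for orbits of constant radius.

\subsection{Bridges between circular orbits}

Consider an open interval of radii on which $\kappa>0$ and
$2V'+\kappa'S^2>0$, and define
\begin{equation}
w(r)=Mr^2\kappa(r).
\end{equation}
At constant radius, Eqs.~(\ref{angles}) and (\ref{winding}) require $n,m>0$ and
\begin{equation}
J=\rho(r)L,\qquad \rho=\frac{m(1+w)}{nw}=1+\frac{m-kw}{nw}.
\label{rho}
\end{equation}
After this is inserted into Eq.~(\ref{sigma}), the condition $U'=0$ becomes
linear in $L^2$, with the solution
\begin{equation}
L^2=\frac{Mr^3(2V'+\kappa'S^2)}{\Xi(r)},\qquad
\Xi(r)=2+Mr^3\kappa'(\rho^2-1).
\label{bridge}
\end{equation}
Hence \emph{the constant-radius POs of type $(n,m)$ with precessing spin are
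exactly those given by Eqs.~(\ref{rho}) and (\ref{bridge}), at the radii where
$\Xi>0$ and Eq.~(\ref{triangle}) holds.} Their energy is $U(r)$ and their
period is $2\pi m/\kappa J$.

Let $(r_1,r_2)$ be a connected component of this set of radii, with both ends
inside the interval considered. The function $\Xi$ cannot vanish at an end. If
it did, $L$ would diverge, the bound $L|\rho-1|<S$ would force $\rho\to1$, and
$\Xi$ would tend to $2$. So one of the inequalities (\ref{triangle}) becomes an
equality at each end, and the component is a bridge between circular POs.

At an end with $L>S$, the only possibility is $\mu=\pm S$, which is the orbit
C$_\pm$. By Eq.~(\ref{rho}), $\mu$ has the sign of $m-kw$. It follows that
\emph{a bridge with $L>S$ at both ends joins {\rm C}$_+$ to {\rm C}$_-$ if and
only if $m-kw(r)$ has opposite signs at its ends.} Such a bridge passes through
$J=L$ at a radius where $Mr^2\kappa(r)=m/k$, a condition that involves neither
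$V$ nor $S$.

For the HO, $w$ is monotonic. A new scenario appears when $w$ has a strict
local maximum $w_0$ at some radius $r_0$. This is the case for a Woods-Saxon
potential with $\kappa\propto V'/r$, because $w\propto rV'$ vanishes both at
the center and at infinity. Regard $\lambda=m/k$ as a real parameter, so that
$\rho=1+(\lambda-w)/[(1+\lambda)w]$. For $\lambda=w_0$ and $S=0$, choose a
small closed interval around $r_0$ on which $\Xi>0$ and $w(r)<w_0$ for
$r\ne r_0$. On this interval $L>0$, and $\mu>0$ at its two ends. By continuity,
for small $S$ and for $\lambda$ near $w_0$, one has $L>S$ on the interval and
$\mu>S$ at its ends.

Now fix such an $S$ and let $\lambda$ decrease to $w_0$. Then $\mu$ is positive
on the whole interval while $\mu(r_0)\to0$. Therefore \emph{every rational
$m/k$ slightly above $w_0$ gives a bridge that leaves {\rm C}$_+$ and returns
to {\rm C}$_+$.}

\subsection{Secondary bifurcations}

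Take a point of a bridge where $U''>0$, and put $\omega_r=\sqrt{U''/M}$. Near a
nondegenerate minimum of $U$, the angles $\Delta\phi$ and $\Delta\psi$ are
smooth functions of $(I,L,J)$ up to $I=0$, where
$\Delta\psi=2\pi\kappa J/\omega_r$.

In the $(L,J)$ plane at $I=0$, the bridge is a level curve of
$\Delta\psi/\Delta\phi$. The gradient of this ratio does not vanish there,
because the two equations $U'=0$ and $J=\rho L$ are independent: at fixed $r$,
\[
\frac{\partial(U',\,J-\rho L)}{\partial(L,J)}=-\frac{L\,\Xi}{Mr^3}\neq0 .
\]
Suppose that $\kappa J/\omega_r$ crosses a rational value with nonzero slope
along the bridge. Then $\partial(\Delta\phi,\Delta\psi)/\partial(L,J)\ne0$, and
the implicit function theorem solves Eq.~(\ref{resonance}) uniquely for small
$I>0$. Thus exactly one branch of $K=4$ families emerges at each such crossing.
These bifurcations are dense on every stable arc along which the slope is
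nonzero.

The $K=4$ families can also be bridges themselves. For the spinless potential,
let $\Theta=\oint L\,dt/Mr^2$ and $\Psi=L\oint\kappa\,dt$, both taken over one
radial period. Suppose that at some $(E,L)$ with $L>0$,
\begin{equation}
\Theta=\frac{2\pi k}{\nu},\qquad \Psi=\frac{2\pi m}{\nu},\qquad
\frac{\partial(\Theta,\Psi)}{\partial(E,L)}\neq0 .
\label{twist}
\end{equation}
The quantities $\Delta\phi-\Delta\psi=\oint(L/Mr^2-\kappa\mu)\,dt$ and
$\Delta\psi=(L+\mu)\oint\kappa\,dt$ are smooth in $(E,L,\mu,S)$, and they reduce
to $\Theta$ and $\Psi$ at $\mu=S=0$. Equation~(\ref{resonance}) therefore
determines $E$ and $L$ as smooth functions of $(\mu,S)$ near $(0,0)$. For small
$S$, \emph{the segment $-S\le\mu\le S$ is a $K=4$ bridge between the planar POs
with antiparallel and parallel spin.} The HO has $\Theta\equiv\pi$, so that the
last condition in Eq.~(\ref{twist}) never holds for it.

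\subsection{Harmonic oscillator}
\label{sec:ho}

From here on I consider the HO with $0<\kappa S<\omega$. Its energy is
$\omega(2I+L)-\kappa\sigma$, that is,
\begin{equation}
E=2\omega I+\omega_\mu L+\epsilon_\mu,\qquad
\omega_\mu=\omega-\kappa\mu,\qquad
\epsilon_\mu=\tfrac12\kappa(S^2-\mu^2).
\label{EHO}
\end{equation}
Put $\Omega^2=\omega^2+2\kappa E-\kappa^2S^2$. The constant-radius orbits at
energy $E$ have
\begin{equation}
L_c(\mu)=\frac{E-\epsilon_\mu}{\omega_\mu}
=\frac{\Omega^2+\omega_\mu^2}{2\kappa\omega_\mu}-\frac\omega\kappa,\qquad
J_c(\mu)=\frac{\Omega^2-\omega_\mu^2}{2\kappa\omega_\mu},\qquad
L_c'=\frac{\kappa J_c}{\omega_\mu}.
\label{Lc}
\end{equation}
I assume
\begin{equation}
E>E_*\equiv\omega S+\kappa S^2 .
\label{Estar}
\end{equation}
This is equivalent to $\Omega>\omega+\kappa S$, and it gives $J_c>0$ and
$J_c+L_c>S$ for all $|\mu|\le S$.

Since $\dot\phi-\dot\psi=\omega_\mu$, a bridge has $T=2\pi k/\omega_\mu$ and
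$kL_c'(\mu)=m$. It is thus the stationary point $\mu=b_m$ of
\begin{equation}
\Phi_m(\mu)=2\pi[kL_c(\mu)-m\mu]
=\frac\pi\kappa\left[\frac{k\Omega^2}{\omega_\mu}+(k+2m)\omega_\mu-2n\omega\right].
\label{Phi}
\end{equation}
Its position, period and action are
\begin{equation}
\omega_{b_m}=\Omega\sqrt{\frac{n-m}{n+m}},\qquad
T=\frac{2\pi\sqrt{n^2-m^2}}{\Omega},\qquad
\cA=\frac{2\pi}{\kappa}\Bigl(\Omega\sqrt{n^2-m^2}-n\omega\Bigr).
\label{HObridge}
\end{equation}
At fixed $k$, $b_m$ increases with $m$. The bridge exists when $|b_m|<S$.

The radial frequency is $2\omega$, so the $K=4$ families have
\begin{equation}
T=\frac{\pi\nu}{\omega},\quad
\mu=a_{\nu k}\equiv\frac{(\nu-2k)\omega}{\nu\kappa},\quad
J=\frac{2m\omega}{\nu\kappa},\quad
\cA=T(E-\epsilon_\mu)-2\pi m\mu .
\label{HOtorus}
\end{equation}
They exist exactly when
\begin{equation}
|a_{\nu k}|<S,\qquad 2J-a_{\nu k}>S,\qquad b_m<a_{\nu k}.
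\label{exist}
\end{equation}
The first two conditions are Eq.~(\ref{triangle}). The third is equivalent to
$J<J_c(a_{\nu k})$, that is, to $I>0$.

The families described in Ref.~\cite{Ari} are those with even $\nu$ and coprime
$n,m$. Equation~(\ref{exist}) requires neither restriction. For example, with
$\kappa S=\omega/2$ the triple $(\nu,n,m)=(3,2,1)$ gives a family with $L=2S/3$,
$J=4S/3$ and period $3\pi/\omega$.

\section{Trace formula for the harmonic oscillator}
\label{sec:trace}

\subsection{Sum over spin channels}

Let $s$ be any integer or half-integer spin, and set $S=\hbar(s+\frac12)$.
I add the constant $\kappa\hbar^2/8$ to the quantum Hamiltonian. Its
eigenvalues are then given exactly by Eq.~(\ref{EHO}), with
\[
I=\hbar(n_r+\tfrac12),\qquad L=\hbar(l+\tfrac12),\qquad
\mu=\hbar(j-l)\in\Lambda\equiv\hbar\{-s,-s+1,\dots,s\},
\]
and with multiplicity $2j+1=2J/\hbar$. Here $n_r$, $l$ and $j$ are the usual
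quantum numbers.

I assume that $\kappa S/\omega$ is Diophantine, meaning that
$|\kappa S/\omega-u/v|>cv^{-\gamma}$ for all integers $u$ and $v\ge1$ and some
$c,\gamma>0$. Almost every coupling has this property. Identities for the level
density $g(E)=\sum_i\delta(E-E_i)$ are understood after integration against a
test function $f\in C_c^\infty(E_*,\infty)$.

For $l<s$, the values $j<s-l$ do not occur in the spectrum. They may
nevertheless be included with the signed weight $2J/\hbar$. Their values of $J$
are symmetric about zero and the energy is even in $J$, so they cancel, as in
the Brauer-Klimyk rule for tensor products. The sums over $n_r$, $l$ and $\mu$
are then independent.

Since $\partial E/\partial\mu=-\kappa J$ at fixed $I$ and $L$, the weight can be
produced by a derivative:
\[
\frac{2J}{\hbar}e^{-iEt/\hbar}=\frac{2}{i\kappa t}\,\partial_\mu e^{-iEt/\hbar}.
\]
Summing the two geometric series, one finds for $\Im t<0$
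\begin{equation}
Z(t)\equiv\sum_i e^{-iE_it/\hbar}=\sum_{\mu\in\Lambda}z(t,\mu),\qquad
z(t,\mu)=\frac{i}{2\kappa t}\,\partial_\mu
\frac{e^{-i\epsilon_\mu t/\hbar}}{\sin\omega t\,\sin(\omega_\mu t/2)} .
\label{Z}
\end{equation}

Let $\hat f(t)=\int f(E)e^{iEt/\hbar}dE$. Then
$\sum_if(E_i)=(2\pi\hbar)^{-1}\int\hat fZ\,dt$, along a line below the real
axis. The poles of $Z$ lie on finitely many real arithmetic progressions. At a
fixed distance from them, $\hat fZ$ decreases faster than any power of $|t|$ in
the upper half plane, because $E_*>\epsilon_\mu$. The contour can thus be closed
upward, and $g$ is $i/\hbar$ times the sum of the residues of
$e^{iEt/\hbar}Z(t)$.

The pole at $t=0$ gives the smooth part
\begin{equation}
\bar g=\frac{1}{2\hbar^3\kappa\omega}\sum_{\mu\in\Lambda}\partial_\mu
\frac{(E-\epsilon_\mu)^2-\hbar^2(4\omega^2+\omega_\mu^2)/12}{\omega_\mu}.
\end{equation}
The poles of $z$ at $t=2\pi k/\omega_\mu$ and $t=\pi\nu/\omega$ give,
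respectively,
\begin{align}
G_k(\mu)&=\frac{(-1)^{k+1}}{2\pi k\hbar\kappa}\,\partial_\mu
\frac{e^{2\pi ikL_c(\mu)/\hbar}}{\sin(2\pi k\omega/\omega_\mu)},
\label{G}\\
R_\nu(\mu)&=\frac{(-1)^{\nu+1}}{2\pi\nu\hbar\kappa}\,\partial_\mu
\frac{e^{i\pi\nu(E-\epsilon_\mu)/\hbar\omega}}{\sin(\pi\nu\omega_\mu/2\omega)} .
\label{R}
\end{align}
The poles at negative $t$ give the complex conjugates.

As functions of complex $\mu$, $G_k$ and $R_\nu$ have only real singularities.
Those in $(-S,S)$ are poles at the points $a_{\nu k}$ of Eq.~(\ref{HOtorus}),
where the two poles in $t$ collide. The sum $G_k+R_\nu$ is regular at
$a_{\nu k}$, since it is a contour integral in $t$ around both poles. By
irrationality, $a_{\nu k}\neq\pm S$, and $a_{\nu k}\in\Lambda$ only when
$\nu=2k$ and $s$ is an integer.

Because $R_\nu(-\mu)=(-1)^\nu R_\nu(\mu)$, the odd values of $\nu$ drop out of
the sum over $\Lambda$, and
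\begin{equation}
g=\bar g+2\Re\sum_{k=1}^\infty\sum_{\mu\in\Lambda}
\bigl[G_k(\mu)+R_{2k}(\mu)\bigr].
\label{channel}
\end{equation}
For $s=1/2$ this contains the three periods found in Ref.~\cite{AB}. For
integer $s$, the bracket at $\mu=0$ is understood as a limit. That channel is a
spinless oscillator shifted by $\epsilon_0$, for which
\begin{equation}
(G_k+R_{2k})(0)=(-1)^k\frac{(E-\epsilon_0)^2-\hbar^2\omega^2/4}{2(\hbar\omega)^3}
\,e^{2\pi ik(E-\epsilon_0)/\hbar\omega}.
\label{su3}
\end{equation}

\subsection{Sum over periodic orbits}

To convert the sum over $\Lambda$ into a sum over the precession number $m$,
introduce
\begin{equation}
q(\mu)=(-1)^{2s}e^{-2\pi i\mu/\hbar},\qquad
\chi_p(\mu)=\frac{q^{p+1}}{\hbar(1-q)},\qquad
\chi_0=\chi_p+\frac1\hbar\sum_{m=1}^pq^m .
\label{chi}
\end{equation}
The poles of $\chi_0$ in $(-S,S)$ are the points of $\Lambda$, each with residue
$1/2\pi i$, and $q(\pm S)=-1$.

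Integrate $G_k\chi_0$ and $R_\nu\chi_0$ counterclockwise along a loop that
crosses the real axis at $\pm S$. The residues at $a_{\nu k}$ cancel between the
two integrals, except when $a_{\nu k}=0\in\Lambda$, where they add up to
Eq.~(\ref{su3}). Hence
\begin{equation}
g=\bar g+2\Re\Biggl[\,\sum_{k\ge1}\oint G_k\chi_0\,d\mu
+\sum_{\nu\ge1}\oint R_\nu\chi_0\,d\mu\Biggr].
\label{loops}
\end{equation}

The rearrangements made here and below are justified as follows. Every residue
that occurs is a polynomial in $E$ of degree at most two, multiplied by
$e^{iET/\hbar}$ with $T$ comparable to $k$ or $\nu$. Its small denominators are
the sines in Eqs.~(\ref{G}) and (\ref{R}) at $\mu\in\Lambda\setminus\{0\}$, and
$1-q(a_{\nu k})$ for $\nu\neq2k$. The Diophantine property is preserved by
rational M\"obius transformations, so these denominators are bounded below by
inverse powers of $T$. The number of terms also grows only as a power of $T$.
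After integration against $f$, each term decreases faster than any power, and
all the series converge absolutely.

\emph{The first loop.} For real $a<\omega/\kappa$, let $\Gamma_a$ be the path
that runs vertically from $a-i\infty$ to $a$ and then follows the upper
semicircle from $a$ to $\omega/\kappa$. Equation~(\ref{Phi}) gives
\begin{equation}
\Im\Phi_m=\pi k\Omega^2\,\Im\mu\,
\bigl(|\omega_\mu|^{-2}-\omega_{b_m}^{-2}\bigr),\qquad m\ge0 .
\label{ImPhi}
\end{equation}
The integrands therefore decay exponentially at both ends of $\Gamma_a$, and
uniformly between two such paths. The loop can be opened into
$\Gamma_S-\Gamma_{-S}$.

Take $E$ away from the bifurcation energies, at which some $b_m$ equals $\pm S$
or one of the poles $a_{\nu k}\in(-S,S)$. On $\Gamma_{\pm S}$, apply
Eq.~(\ref{chi}) with
\[
p=p_\pm\equiv\lfloor kL_c'(\pm S)\rfloor .
\]
One has $0\le p_-\le p_+$, and $m\le p_\pm$ is equivalent to $b_m<\pm S$. The
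kernels $\chi_{p_\pm}$ give two terms attached to the circular POs,
\begin{equation}
C_k^\pm=\pm\int_{\Gamma_{\pm S}}G_k\,\chi_{p_\pm}\,d\mu .
\label{C}
\end{equation}

For $1\le m\le p_-$, the term $G_kq^m/\hbar$ appears on both paths and yields
its residues at all the poles in $(-S,S)$. For $p_-<m\le p_+$, which is the
condition that the bridge exists, it appears on $\Gamma_S$ only. Moving the path
to $\Gamma_{b_m}$ then yields the residues in $(b_m,S)$ and one integral. After
an integration by parts, this integral is
\begin{equation}
B_{km}=(-1)^{k+2sm}\frac{m}{ik\kappa\hbar^3}
\int_{\Gamma_{b_m}}\frac{e^{i\Phi_m(\mu)/\hbar}}{\sin(2\pi k\omega/\omega_\mu)}\,d\mu .
\label{B}
\end{equation}
At $a_{\nu k}$, the sine in the denominator has slope
$(-1)^\nu\pi\kappa\nu^2/2k\omega$. The residue terms are therefore
\begin{equation}
Q_{\nu km}\equiv\frac{2\pi i}{\hbar}\Res_{\mu=a_{\nu k}}G_kq^m
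=(-1)^{\nu+k+2sm}\frac{4m\omega}{\hbar^3\kappa^2\nu^2}\,e^{i\cA/\hbar},
\label{Q}
\end{equation}
with $\cA$ given by Eq.~(\ref{HOtorus}).

A term $Q_{\nu km}$ has thus been collected exactly when $m\ge1$ and the first
and third conditions in Eq.~(\ref{exist}) hold. Call a triple \emph{forbidden}
if $m\ge1$ and $|a_{\nu k}|<S$ but $2J-a_{\nu k}<S$. It corresponds to no
classical orbit. Every forbidden triple has been collected, because
$2J_c-\mu>S$ implies $J<J_c(a_{\nu k})$ for it. These terms will be removed by
the second loop.

\emph{The second loop.} Put $T=\pi\nu/\omega$. The function $R_\nu$ contains the
Gaussian $e^{i\kappa T\mu^2/2\hbar}$, so the loop can be opened into the line
$\Sigma=S+e^{i\pi/4}\mathbb{R}$ and its image under $\mu\to-\mu$. Now use the
parity of $R_\nu$, the identity $\chi_0(-\mu)=-\chi_0(\mu)-1/\hbar$, and
$\int_\Sigma R_\nu\,d\mu=0$, which holds because $R_\nu$ is a derivative. The
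result is
\begin{equation}
\oint R_\nu\chi_0\,d\mu=[1+(-1)^\nu]\int_\Sigma R_\nu\chi_0\,d\mu .
\end{equation}
Apply Eq.~(\ref{chi}) with $p=p_0\equiv\lfloor\kappa ST/2\pi\rfloor$. The kernel
$\chi_{p_0}$ gives zero for odd $\nu$. For $\nu=2k$ it gives the term attached
to the diametric PO,
\begin{equation}
D_k=2\int_\Sigma R_{2k}\,\chi_{p_0}\,d\mu .
\label{D}
\end{equation}

The remaining values $1\le m\le p_0$ are those with $J=2\pi m/\kappa T<S$, and
they include the $m$ of every forbidden triple. Up to a total derivative,
$R_\nu q^m$ is a constant multiple of
\[
\frac{e^{i\kappa T(\mu-J)^2/2\hbar}}{\sin[\pi\nu/2-\kappa T(\mu-J)/2]},
\]
which has parity $(-1)^{\nu+1}$ about $\mu=J$. Let $\Sigma'$ be the line
parallel to $\Sigma$ through $2J-S$, with the same orientation. Then
\begin{equation}
\frac{1+(-1)^\nu}{\hbar}\int_\Sigma R_\nu q^m\,d\mu
=\frac1\hbar\left(\int_\Sigma-\int_{\Sigma'}\right)R_\nu q^m\,d\mu
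=-\sum_{k:\;2J-S<a_{\nu k}<S}Q_{\nu km}.
\end{equation}
The last step uses the regularity of $G_k+R_\nu$ at $a_{\nu k}$. The sum runs
precisely over the forbidden triples with the given $\nu$ and $m$, so all of
them cancel.

Collecting the terms, one arrives at the following result. \emph{For every spin
$s$, for Diophantine $\kappa S/\omega\in(0,1)$, and for $E>E_*$,}
\begin{equation}
g(E)=\bar g(E)+2\Re\sum_{k=1}^\infty
\Biggl[\,\sum_{\nu,m}Q_{\nu km}+\sum_mB_{km}+C_k^++C_k^-+D_k\Biggr].
\label{trace}
\end{equation}
\emph{The inner sums are finite. They run over exactly those four-parameter
families and bridges that exist classically at energy $E$, repetitions
included.} By Secs.~\ref{sec:frozen} and \ref{sec:ho}, every PO appears once.

The bracket equals $\oint G_k\chi_0\,d\mu+D_k$ minus the forbidden terms with
index $k$. It is therefore analytic in $E$, including at the bifurcation
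energies. When $b_m$ crosses $\pm S$, the integer $p_\pm$ changes, and the jump
of $C_k^\pm$ compensates the birth or death of $B_{km}$. When $b_m$ crosses
$a_{\nu k}$, the path $\Gamma_{b_m}$ passes over a pole, and the jump of
$B_{km}$ compensates the birth of $Q_{\nu km}$.

Let $\hbar\to0$ with $S$, $\kappa$, $\omega$, $k$ and $E$ fixed, and with $E$
away from the bifurcations. The Appendix shows that, with relative errors
$O(\hbar)$,
\begin{align}
B_{km}&\simeq\frac{(-1)^{k+2sm}\,m}{\hbar^{5/2}k\kappa\sin\omega T}
\sqrt{\frac{2\pi k}{\kappa T(n+m)}}\;e^{i\cA/\hbar-i\pi/4},
\label{Bsc}\\
C_k^\pm&\simeq\mp\frac{(-1)^kJ\,e^{iET/\hbar}}
{2\hbar^2\omega_{\pm S}\,\sin\omega T\,\sin(\kappa JT/2)},
\qquad T=\frac{2\pi k}{\omega_{\pm S}},\quad J=J_c(\pm S),
\label{Csc}\\
D_k&\simeq\frac{(-1)^kS\,e^{iET/\hbar}}{2\hbar^2\omega\sin^2(\kappa ST/2)},
\qquad T=\frac{2\pi k}{\omega}.
\label{Dsc}
\end{align}
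In Eq.~(\ref{Bsc}), $T$ and $\cA$ are given by Eq.~(\ref{HObridge}). Each term,
including Eq.~(\ref{Q}), carries the action of its PO and has the order
$\hbar^{-1-K/2}$ expected for a $K$-parameter family \cite{BB,CL}.

\subsection{Cancellation of the four-parameter families}

Consider the short orbits, $(2k+1)\kappa S<\omega$, which govern the gross shell
structure. The only pole of $G_k$ or $R_{2k}$ in $(-S,S)$ is then $a_{2k,k}=0$,
and there are no forbidden triples with index $k$. The $K=4$ families all have
the period $2\pi k/\omega$, and by Eq.~(\ref{HOtorus}) they also share the same
action. Their sum is
\begin{equation}
\sum_mQ_{2k,k,m}=X_k\sum_{m=1}^{P}(-1)^{2sm}m,\qquad
X_k=\frac{(-1)^k\omega}{\hbar^3\kappa^2k^2}\,e^{2\pi ik(E-\epsilon_0)/\hbar\omega},
\label{Qsum}
\end{equation}
where $P=\lfloor k\kappa(E-\epsilon_0)/\omega^2\rfloor$. The factor
$(-1)^{2sm}$ is the sign acquired by a spinor in $m$ turns about $\bJ$.

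For integer $s$, the sum over $m$ is $P(P+1)/2$. There is no cancellation, and
the families build up the $E^2$ term of Eq.~(\ref{su3}).

For half-integer $s$, the sum is $[(-1)^P(2P+1)-1]/4$, so the $E^2$ term
cancels. The part that depends on $P$ is absorbed exactly by the other orbits.
To see this, evaluate the two loops by residues. At $\mu=0$, the kernel
$\chi_0$ replaces the factor $mq^m$ of Eq.~(\ref{Q}) by $q/(1-q)^2=-1/4$. Hence
\begin{align}
\sum_mQ_{2k,k,m}+\sum_mB_{km}+C_k^++C_k^-
&=\sum_{\mu\in\Lambda}G_k(\mu)-\tfrac14X_k,
\label{sumrule}\\
D_k-\tfrac14X_k&=\sum_{\mu\in\Lambda}R_{2k}(\mu).
\label{sumrule2}
\end{align}
The terms $G_k(\mu)$ oscillate with the periods
$2\pi k/\omega_\mu\neq2\pi k/\omega$. At the period $2\pi k/\omega$, the only
contributions left are the diametric PO and the remnant $-X_k/4$ of the $K=4$
families. Both have amplitudes independent of $E$.

\section{Summary and discussion}
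\label{sec:summary}

The POs of the Hamiltonian (\ref{H}) were classified, and the bridges between
circular POs were obtained in closed form. A maximum of $Mr^2\kappa(r)$ produces
bridges that return to C$_+$. A nondegenerate anharmonicity turns the $K=4$
families into bridges between planar POs. For the HO, the level density was
written exactly as a sum over the POs of the extended phase space.

The three difficulties raised in Ref.~\cite{Ari} can now be resolved. The first
concerns the powers of $\hbar$. The factor $\hbar^{-K/2}$ used there is the
enhancement relative to an isolated orbit, whose own amplitude is of order
$\hbar^{-1}$. The amplitude $\hbar^{-2}$ of $G_k(\pm\hbar/2)$ at fixed
$\kappa\hbar$ is therefore that of a two-parameter family, and no $K=4$ family
is needed to explain it. In Eq.~(\ref{trace}), every PO has the order that
corresponds to its degeneracy.

The second concerns the bridges. They do contribute, but Eq.~(\ref{sumrule})
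resums them, together with the circular and $K=4$ terms, into the discrete
periods $2\pi k/\omega_\mu$ with $\mu\in\Lambda$. The mechanism is seen from
$\partial\cA/\partial m=-2\pi b_m$ at fixed $k$: neighboring bridges are in
phase when $b_m$ lies in $\Lambda$. For $s=1/2$, the periods
$2\pi/(\omega\mp\kappa\hbar/2)$ thus belong to the points $\mu=\pm S/2$ inside
the bridges. The frozen-spin circular POs at $\mu=\pm S$ have different periods,
which disappear from the total.

The third concerns the suggested cancellation of the $K=4$ families. For the
short orbits it does occur at half-integer spin, and it is caused by the spinor
sign. It does not occur at integer spin.

The threshold (\ref{Estar}) is harmless for nucleons. For $s=1/2$ and
$\kappa\hbar<4\omega/7$, it lies below the ground-state energy
$\frac32\hbar\omega+\kappa\hbar^2/8$. Equation~(\ref{trace}) has not been
derived for rational $\kappa S/\omega$, where further frozen-spin POs appear, or
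for non-Diophantine irrational values. Its derivation also relies on the
linearity of Eq.~(\ref{EHO}) in $I$ and $L$. For other potentials, the results
of this paper concern only the classical orbits.

\appendix
\section{Semiclassical limit of the contour integrals}

On $\Gamma_a$ one has $|\omega_\mu|<\omega_a$ in the upper half plane and
$|\omega_\mu|>\omega_a$ in the lower one. By Eq.~(\ref{ImPhi}), $\Im\Phi_m$ is
therefore positive on $\Gamma_{b_m}$ except at $b_m$. Near that point the path
can be tilted into the direction $e^{i\pi/4}$ while keeping this property. Since
\[
\Phi_m''(b_m)=\frac{2\pi\kappa(n+m)}{\omega_{b_m}}=\frac{\kappa T(n+m)}{k}>0,
\]
the saddle-point method applied to Eq.~(\ref{B}) gives Eq.~(\ref{Bsc}).

For $C_k^\pm$, put $p=p_\pm$. Write $\chi_p=-q^p/[\hbar(1-q^{-1})]$ in the upper
half plane and $\chi_p=q^{p+1}/[\hbar(1-q)]$ in the lower one. The phase of the
integrand is then $\Phi_p$ above the axis and $\Phi_{p+1}$ below it. Because
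$b_p<\pm S<b_{p+1}$, Eq.~(\ref{ImPhi}) shows that both imaginary parts are
positive and grow linearly with the distance from $\pm S$. The integral is thus
localized to $\mu\mp S=O(\hbar)$.

There one may put $\mu=\pm S+i\hbar y$ and replace $G_k(\mu)$ by
$G_k(\pm S)e^{-2\pi\beta y}$, where $\beta=kL_c'(\pm S)=\kappa JT/2\pi$. The
relative error is $O(\hbar)$. Since $p<\beta<p+1$,
\begin{equation}
\int\chi_p\,e^{-2\pi\beta y}\,d\mu
=i(-1)^{p+1}\int_{-\infty}^\infty\frac{e^{2\pi(p+1-\beta)y}}{1+e^{2\pi y}}\,dy
=\frac{1}{2i\sin\pi\beta}.
\label{endpoint}
\end{equation}
The leading part of Eq.~(\ref{G}) is
\[
G_k(\pm S)\simeq\frac{(-1)^kJ\,e^{iET/\hbar}}{i\hbar^2\omega_{\pm S}\sin\omega T},
\]
and Eq.~(\ref{Csc}) follows.

For $D_k$, the $\mu$-dependent phase of $R_{2k}q^m$ has the imaginary part
$\Im\mu\,(\kappa T\Re\mu-2\pi m)$. On $\Sigma$ this is positive above the axis
for $m=p_0$ and below the axis for $m=p_0+1$. The integral is again localized at
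$S$. In the limiting integral the line can be turned to the vertical, so
Eq.~(\ref{endpoint}) applies with $\beta=\kappa ST/2\pi$. Together with
\[
R_{2k}(S)\simeq\frac{i(-1)^kS\,e^{iET/\hbar}}{2\hbar^2\omega\sin(\kappa ST/2)},
\]
it gives Eq.~(\ref{Dsc}).

\end{document}
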